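\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}
\DeclareMathOperator{\var}{var}
\newcommand{\ZZ}{\mathbb{Z}^{2}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[A Short Proof of Alexander's Bound]
{A Short Proof of Alexander's Bound \\
on the Spectral Gap of the 2-D Ising Model \\
with Free or Minus Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider Glauber dynamics for the Ising model in a square of side $2N+1$, at any
subcritical temperature, with a plus boundary condition that is changed to free or
minus near the corners. Alexander proved that the spectral gap is exponentially
small in the length of the altered regions once this length exceeds a multiple of
$\log N$. (For minus corners, the length of the plus regions is used instead if it
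is smaller.) We give a short proof of the full theorem. The test function is the
likelihood ratio of two Gibbs measures, restricted to the diagonals or to the axes
of the square. By duality its Rayleigh quotient is controlled by two-point
functions, and we estimate these using only Griffiths' inequalities and exponential
decay at high temperature.
\end{abstract}
\maketitle

\section{Introduction and Main Theorem} \label{S:intro}

For a set $V$ of lattice sites, write $\partial V$ for the set of sites outside $V$
having a neighbor in $V$. A finite $V \subset \ZZ$ and a boundary condition
$\eta \in \{-1,0,1\}^{\partial V}$ assign to $\sigma \in \{-1,1\}^{V}$ the weight
\[
  \exp\Biggl( \beta \sum_{\langle xy \rangle:\, x,y \in V} \sigma_{x}\sigma_{y}
  + \beta \sum_{\langle xy \rangle:\, x \in V,\, y \in \partial V}
  \sigma_{x}\eta_{y} \Biggr),
\]
the sums being over nearest-neighbor bonds. The total weight is denoted
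$Z_{V,\eta}$. For the box $\Lambda = \Lambda_{N} = [-N,N]^{2} \cap \ZZ$ we write
$\mu^{\eta}$ for the resulting probability measure and for its expectation.

Let $\sigma^{x}$ be $\sigma$ with the spin at $x$ reversed. Glauber dynamics moves
from $\sigma$ to $\sigma^{x}$ at a rate $c(x,\sigma)$. All we require of the rates
is that $0 < c(x,\sigma) \leq c_{0}$ and that they satisfy detailed balance for
$\mu^{\eta}$. The spectral gap is then
\begin{equation} \label{E:variational}
  \Delta(\Lambda,\eta,\beta) = \inf_{f \text{ nonconstant}}
  \frac{\mathcal{D}(f)}{\var_{\mu^{\eta}}(f)},
\end{equation}
where
\[
  \mathcal{D}(f) = \frac{1}{2} \sum_{x \in \Lambda} \sum_{\sigma}
  \mu^{\eta}(\sigma)\, c(x,\sigma) \bigl( f(\sigma^{x}) - f(\sigma) \bigr)^{2}.
\]

For $\epsilon \in \{0,-1\}$ and $y \in \partial\Lambda_{N}$, put
\[
  \eta^{k,\epsilon}_{y} =
  \begin{cases}
    1, &\text{if } \min(|y_{1}|,|y_{2}|) \leq k; \\
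    \epsilon, &\text{otherwise}.
  \end{cases}
\]
Thus each side carries a central strip of $2k+1$ plus spins, with $N-k$ spins equal
to $\epsilon$ at either end. At very low temperatures, exponential decay of the gap
in $N$ was obtained by Thomas \cite{Th} for the free boundary condition, and by
Higuchi and Yoshida \cite{HY} for a class of mixed ones. The following theorem of
Alexander \cite{Al} holds all the way to the critical inverse temperature
$\beta_{c}$.

\begin{theorem} \label{T:main}
  To each $\beta > \beta_{c}$ there correspond positive constants $C, K, \lambda$
  such that the following hold for all integers $N, k \geq 1$.

  (i) If $N - k \geq K \log N$, then
  \[
    \Delta(\Lambda_{N},\eta^{k,0},\beta) \leq C c_{0}\, e^{-\lambda (N-k)}.
  \]

  (ii) If $\min(k,N-k) \geq K \log N$, then
  \[
    \Delta(\Lambda_{N},\eta^{k,-1},\beta) \leq C c_{0}\, e^{-\lambda \min(k,N-k)}.
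  \]
\end{theorem}

The factor $c_{0}$ only fixes the unit of time, and in \cite{Al} it is part of $C$.
The completely free boundary was treated for all $\beta > \beta_{c}$ in
\cite{CGMS}, and Alexander and Yoshida \cite{AY} allow much more general mixed
boundary conditions when $\beta$ is large. Under the all-plus boundary condition,
Ganguly and Gheissari \cite{GG} have recently improved the quasi-polynomial mixing
bound of \cite{LMST} to a polynomial one. Together with Theorem \ref{T:main}, this
shows that altering $O(\log N)$ boundary spins can lower the gap by any prescribed
power of $N$.

The only earlier proof of Theorem \ref{T:main} known to us is the original one. It
takes $f$ in (\ref{E:variational}) to be the indicator of an event confining the
spin clusters of the boundary strips, and analyzes the boundary of that event case
by case, using the FK representation, ratio weak mixing and decoupling inequalities
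for dual paths. We keep Alexander's division of the box into four triangles or four
squares, but change the test function. Let $X$ be the set separating the four
pieces. Our $f$ is the likelihood ratio of the spins on $X$ under two boundary
conditions, normalized to have maximum 1. By monotonicity the maximum is attained
at a constant configuration, and this reduces the problem to ratios of partition
functions. No interface or cluster has to be examined, and no mixing property,
random-line representation or sharp triangle inequality is used.

\section{Preliminaries} \label{S:prelims}

Fix $\beta > \beta_{c}$. From now on $C$ denotes a positive constant which depends
only on $\beta$ and may change from line to line. We take $K$ and $N$ large,
depending on $\beta$. Bounded values of $N$ are covered by enlarging $C$, since
$f = \sigma_{0}$ in (\ref{E:variational}) gives $\Delta \leq Cc_{0}$.

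We quote the following standard facts about the ferromagnetic Ising model, and
prove everything else.

\begin{itemize}
\item \emph{Monotonicity} (FKG; see \cite[Chapter 3]{FV}). The expectation of an
increasing function of the spins is increasing in the boundary condition.

\item \emph{Griffiths' inequalities} (see \cite[Chapter 3]{FV}). On a finite graph
with nonnegative couplings and fields, products of spins have nonnegative
expectations and covariances. In particular their expectations increase with each
coupling and each field.

\item \emph{The critical point} (see \cite{MW}). There is $q = q(\beta) > 1/2$ such
that, for the all-plus boundary condition, $\mu^{+}(\sigma_{0} = 1) \geq q$ for all
$N$. The dual value $\beta^{*}$, defined by $\tanh \beta^{*} = e^{-2\beta}$, is
less than $\beta_{c}$.

\item \emph{Exponential decay} (\cite{ABF}, \cite[Theorem 2.1]{DT}). At
$\beta^{*} < \beta_{c}$, the correlation of the spins at $x, y \in \ZZ$ is at most
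$e^{-|x-y|/C}$.
\end{itemize}

Our first lemma is the only place where the dynamics appears. Suppose
$X \subset \Lambda$ is such that $\Lambda \setminus X$ has four connected components
$V_{1},\dots,V_{4}$. Let $\xi \leq \eta$ be boundary conditions for $\Lambda$ which
agree at the sites adjacent to $X$. Let $\xi^{i}$ equal $\eta$ at the boundary sites
adjacent to $V_{i}$, and $\xi$ elsewhere. Let $M$ be the event that all spins in
$X$ are minus, and define
\[
  \theta = \frac{\mu^{\eta}(M)}{\mu^{\xi}(M)}, \qquad
  \theta_{i} = \frac{\mu^{\xi^{i}}(M)}{\mu^{\xi}(M)}, \qquad
  \delta = \sum_{i=1}^{4} (1 - \theta_{i}).
\]
The lemma says that the gap is small if raising the boundary condition along any
one piece barely affects the probability of $M$, while raising it along all four
has an appreciable effect.

\begin{lemma} \label{L:test}
  In this setting,
  \begin{equation} \label{E:test}
    (1 - \theta - \delta)\, \Delta(\Lambda,\eta,\beta)
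    \leq c_{0} e^{16\beta} |X|\, \delta.
  \end{equation}
  Moreover $\mu^{\eta}(A) \geq \theta \mu^{\xi}(A)$ for every event $A$ determined
  by $\sigma_{X} = (\sigma_{x})_{x \in X}$.
\end{lemma}

\begin{proof}
Define the increasing functions
\[
  g_{i} = \exp\Biggl( \beta \sum_{\langle xy \rangle:\, x \in V_{i},\,
  y \in \partial\Lambda} (\eta_{y} - \xi_{y})\sigma_{x} \Biggr).
\]
Then $\mu^{\xi^{i}}$ is proportional to $g_{i}\mu^{\xi}$, and $\mu^{\eta}$ to
$g_{1}g_{2}g_{3}g_{4}\mu^{\xi}$. Set
\[
  h_{i} = \frac{\mu^{\xi}(g_{i} \mid M)}{\mu^{\xi}(g_{i} \mid \sigma_{X})},
  \qquad f = h_{1}h_{2}h_{3}h_{4}.
\]
By monotonicity $0 < h_{i} \leq 1$. Since the $g_{i}$ are conditionally independent
given $\sigma_{X}$, the marginals on $X$ satisfy
\begin{equation} \label{E:marginals}
  h_{i}\, \mu^{\xi^{i}}(\sigma_{X}) = \theta_{i}\, \mu^{\xi}(\sigma_{X}), \qquad
  f\, \mu^{\eta}(\sigma_{X}) = \theta\, \mu^{\xi}(\sigma_{X}).
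\end{equation}
(The constants are identified by evaluating on $M$, where $h_{i} = 1$.) As
$f \leq 1$, the last assertion of the lemma follows.

By (\ref{E:marginals}) we have $\mu^{\xi}(1/h_{i}) = 1/\theta_{i}$, so Jensen's
inequality gives $\mu^{\xi}(h_{i}) \geq \theta_{i}$. Since
$1 - f \leq \sum_{i} (1 - h_{i})$, we get $\mu^{\xi}(f) \geq 1 - \delta$. Using
(\ref{E:marginals}) again, $\mu^{\eta}(f) = \theta$ and
$\mu^{\eta}(f^{2}) = \theta\mu^{\xi}(f) \geq \theta(1 - \delta)$. Hence
\[
  \var_{\mu^{\eta}}(f) \geq \theta(1 - \theta - \delta), \qquad
  \mu^{\eta}\bigl( f(1-f) \bigr) \leq \theta\delta.
\]

Only flips in $X$ affect $f$. Such a flip changes each marginal in
(\ref{E:marginals}) by a factor of at most $e^{8\beta}$, so
$f(\sigma^{x}) \leq e^{16\beta}f(\sigma)$. When $f(\sigma) < f(\sigma^{x})$ it
follows that
\[
  \bigl( f(\sigma^{x}) - f(\sigma) \bigr)^{2}
  \leq f(\sigma^{x})\bigl( 1 - f(\sigma) \bigr)
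  \leq e^{16\beta} f(\sigma)\bigl( 1 - f(\sigma) \bigr).
\]
By detailed balance, these pairs $(x,\sigma)$ contribute exactly half of the sum
defining $\mathcal{D}(f)$. Therefore
$\mathcal{D}(f) \leq c_{0}e^{16\beta}|X|\theta\delta$, and (\ref{E:test}) follows
from (\ref{E:variational}).
\end{proof}

We will compute $\theta_{i}$ by duality. Let $\Gamma$ be a finite graph, possibly
with multiple bonds, whose bonds have weights $t_{e} \in [0,1]$. Write
$G_{\Gamma}(a,b)$ for the expectation of $s_{a}s_{b}$ when spins $s_{u} = \pm 1$ are
distributed proportionally to
\[
  \prod_{e = \langle uv \rangle} (1 + t_{e}s_{u}s_{v}).
\]
This is an Ising model with couplings $\tanh^{-1} t_{e}$, and a bond of weight 1
forces its ends to agree. By Griffiths' inequalities $G_{\Gamma}$ increases with
the weights, and
\begin{equation} \label{E:griffiths}
  G_{\Gamma}(a,z)\, G_{\Gamma}(z,b) \leq G_{\Gamma}(a,b).
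\end{equation}
A subset $A$ of the dual lattice $(\ZZ)^{*} = \ZZ + (\frac12,\frac12)$ is regarded
as an induced subgraph with all weights $e^{-2\beta}$. For infinite $A$, we define
$G_{A}$ as the increasing limit over finite subsets. For the whole dual lattice we
write $G(a,b) = G(b-a)$.

Let $V \subset \ZZ$ be finite, and suppose that the union of the unit squares
centered at its sites is a topological disc. Given
$\xi \in \{-1,0\}^{\partial V}$, let $V^{*}$ be the graph formed by the sides of
these squares. A side facing a site with $\xi_{y} = 0$ gets weight 1, and every
other side gets weight $e^{-2\beta}$. Suppose $\xi'$ comes from $\xi$ by changing
some minus spins to plus, and that the sides facing the changed sites form a path
from $a$ to $b$. Kramers--Wannier duality \cite{KW} is the identity
\begin{equation} \label{E:duality}
  Z_{V,\xi'}/Z_{V,\xi} = G_{V^{*}}(a,b).
\end{equation}
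To verify it, view each free boundary site as a minus spin with zero coupling. A
configuration is determined by the set $F$ of sides separating unequal spins, and
its weight is a constant times $\prod_{e \in F} t_{e}$. Under $\xi$ the possible
$F$ are those with all degrees even, and under $\xi'$ they are those with odd degree
exactly at $a$ and $b$. Expanding $\prod (1 + t_{e}s_{u}s_{v})$ expresses
$G_{V^{*}}(a,b)$ as the same ratio of sums.

Now suppose the boundary conditions $\xi$ and $\xi^{1}$ of Lemma \ref{L:test} are
related in this way, and extend both by $-1$ on $X$. The total weight of $M$
factors over the four pieces, and only the factor from $V_{1}$ distinguishes
$\xi^{1}$ from $\xi$. Applying (\ref{E:duality}) to $V_{1}$ (which will be a
triangle or a square) and to $\Lambda$, we obtain
\begin{equation} \label{E:theta}
  \theta_{1} = \frac{Z_{V_{1},\xi^{1}}/Z_{V_{1},\xi}}
  {Z_{\Lambda,\xi^{1}}/Z_{\Lambda,\xi}}
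  = \frac{G_{V_{1}^{*}}(a,b)}{G_{\Lambda^{*}}(a,b)}.
\end{equation}

To compare two-point functions in nested graphs we use a form of the Simon--Lieb
inequality (\cite{Si}, \cite{Li}). Inequalities of this kind are often derived by
stopping a path at its first visit to a set, as in \cite{PV} and \cite{DT}. Here an
induction suffices.

\begin{lemma} \label{L:first}
  Let $S$ be a set of vertices of $\Gamma$. For $z \in S$, let $\Gamma_{z}$ be
  $\Gamma$ with all bonds meeting $S \setminus \{z\}$ deleted. Then for every vertex
  $a$ and every $b \in S$,
  \[
    G_{\Gamma}(a,b) \leq \sum_{z \in S} G_{\Gamma_{z}}(a,z)\, G_{\Gamma}(z,b).
  \]
\end{lemma}

\begin{proof}
We use induction on the number of bonds. If $a \in S$, the term $z = a$ equals the
left side. If $a \notin S$ is isolated, the left side is 0. Otherwise choose a bond
$e = \langle aa' \rangle$, of weight $t$. From the definition,
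\begin{equation} \label{E:onebond}
  G_{\Gamma}(a,b) = \frac{G_{\Gamma - e}(a,b) + t\,G_{\Gamma - e}(a',b)}
  {1 + t\,G_{\Gamma - e}(a,a')}.
\end{equation}
Apply the induction hypothesis to both terms of the numerator, and use
$G_{\Gamma - e}(z,b) \leq G_{\Gamma}(z,b)$. This gives
\[
  G_{\Gamma}(a,b) \leq \sum_{z \in S}
  \frac{G_{\Gamma_{z} - e}(a,z) + t\,G_{\Gamma_{z} - e}(a',z)}
  {1 + t\,G_{\Gamma - e}(a,a')}\, G_{\Gamma}(z,b).
\]
Each fraction is at most $G_{\Gamma_{z}}(a,z)$. Indeed, if $e$ belongs to
$\Gamma_{z}$, replace $\Gamma$ by $\Gamma_{z}$ in the denominator and use
(\ref{E:onebond}) for $\Gamma_{z}$. If it does not, then
$a' \in S \setminus \{z\}$ is isolated in $\Gamma_{z}$, and the numerator equals
$G_{\Gamma_{z}}(a,z)$.
\end{proof}

In particular, for $a, b \in A' \subset A \subset (\ZZ)^{*}$, the choice
$S = \{b\} \cup (A \cap \partial A')$ yields
\begin{equation} \label{E:cut}
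  G_{A}(a,b) - G_{A'}(a,b) \leq
  \sum_{z \in A \cap \partial A'} G_{A}(a,z)\, G_{A}(z,b).
\end{equation}
This extends to infinite sets by monotone limits.

For $p \in \{1,\infty\}$, let $\tau_{p}$ be the largest constant such that
\begin{equation} \label{E:upper}
  G(x) \leq e^{-\tau_{p}\|x\|_{p}} \quad \text{for all } x \in \ZZ.
\end{equation}
It is positive by exponential decay, and finite since $G((1,0)) \geq e^{-2\beta}$.
A classical argument (compare \cite{Si} and \cite[Section 6.2]{Gr}) shows that
(\ref{E:upper}) is nearly sharp on the axes for $p = \infty$, and on the diagonals
for $p = 1$.

\begin{lemma} \label{L:lower}
  For all $n \geq 1$,
  \[
    G((n,0)) \geq \frac{e^{-n\tau_{\infty}}}{Cn^{2}}, \qquad
    G((n,n)) \geq \frac{e^{-2n\tau_{1}}}{Cn^{2}}.
  \]
\end{lemma}

\begin{proof}
Let $\phi = \sum_{\|z\|_{p} = n} G(z)$. If $\|x\|_{p} \geq n$, every lattice path
from 0 to $x$ meets the sphere $\|z\|_{p} = n$. So Lemma \ref{L:first}, with $S$
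consisting of this sphere and $x$, gives
$G(x) \leq \sum_{\|z\|_{p} = n} G(z)G(x-z)$. By induction $G(x) \leq \phi^{j}$
whenever $\|x\|_{p} \geq jn$. With (\ref{E:griffiths}) this shows that
$G(x)^{n} \leq G(nx) \leq \phi^{\|x\|_{p}}$ for every $x$. The maximality of
$\tau_{p}$ forces $\phi \geq e^{-n\tau_{p}}$, so some $z$ on the sphere has
$G(z) \geq e^{-n\tau_{p}}/(8n)$.

By symmetry we may take $z = (n,j)$ if $p = \infty$, and $z = (j,n-j)$ if $p = 1$.
Let $\bar{z}$ be its mirror image, $(n,-j)$ or $(n-j,j)$ respectively. Then
$G(z + \bar{z}) \geq G(z)^{2}$ by (\ref{E:griffiths}), which gives the required
bounds at $(2n,0)$ and $(n,n)$. Odd distances on the axis cost one more factor
$G((1,0)) \geq e^{-2\beta}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}$(i)$} \label{S:free}

Write $\tau = \tau_{\infty}$, $L = N + \frac12$ and $\ell = k + \frac12$, and note
that
\[
  L + \ell = 2\ell + (N - k).
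\]
Let $X = \{x \in \Lambda: |x_{1}| = |x_{2}|\}$, and let
$V_{1} = \{x \in \Lambda: x_{2} < -|x_{1}|\}$ be the bottom component of
$\Lambda \setminus X$. In the dual lattice define
\[
  B = \{z: \|z\|_{\infty} \leq L\}, \quad
  T = \{z \in B: z_{2} < -|z_{1}|\}, \quad
  \HH_{h} = \{z: z_{2} \geq h\},
\]
and put $\HH = \HH_{-L}$. Apart from weights, $\Lambda^{*}$ is the graph $B$, and
$V_{1}^{*}$ contains every bond of $T$. The sides facing the bottom plus strip form
a path from
\[
  a = (-\ell,-L) \quad \text{to} \quad b = (\ell,-L).
\]

We first show that little of the correlation between $a$ and $b$ in $\HH$ is lost
by restricting to $T$. The half-plane lower bound needed for this is known; see
\cite{MW}, and \cite{Alpwr} for general FK models. We rederive it by the familiar
device of cutting a path at its lowest point and exchanging the two pieces.

\begin{lemma} \label{L:triangle}
  If $N - k \geq K \log N$, then
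  \[
    G_{\HH}(a,b) - G_{T}(a,b) \leq CNe^{-(L+\ell)\tau}
    \quad \text{and} \quad
    G_{T}(a,b) \geq \frac{e^{-2\ell\tau}}{CN^{4}}.
  \]
\end{lemma}

\begin{proof}
The sites of $\HH \cap \partial T$ have the form $(\pm s,-s)$ with $0 < s \leq L$.
Such a site is at horizontal distance $\ell + s$ from one of $a, b$, and at vertical
distance $L - s$ from the other. The first bound thus follows from (\ref{E:cut})
and (\ref{E:upper}).

Next apply (\ref{E:cut}) to $\HH_{h+1} \subset \HH_{h}$ and sum over
$h = -L-1, -L-2, \dots$ to get
\[
  G(a,b) \leq G_{\HH}(a,b) + \sum_{z:\, z_{2} < -L}
  G_{\HH_{z_{2}}}(a,z)\, G_{\HH_{z_{2}}}(z,b).
\]
Translate the first factor horizontally by $b - a$. By (\ref{E:griffiths}), each
term of the sum is then
\[
  G_{\HH_{z_{2}}}(z,b)\, G_{\HH_{z_{2}}}(b,z+b-a)
  \leq G_{\HH_{z_{2}}}(z,z+b-a) = G_{\HH}(a,b).
\]
We use this when $\|z - a\|_{\infty} < 3N$, and (\ref{E:upper}) for the other terms.
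The result is
\[
  G(a,b) \leq CN^{2}G_{\HH}(a,b) + CNe^{-3N\tau}.
\]
Since $2\ell < 2N$, Lemma \ref{L:lower} gives
$G_{\HH}(a,b) \geq e^{-2\ell\tau}/(CN^{4})$. For large $K$, the second bound of the
lemma now follows from the first.
\end{proof}

Free corners produce dual bonds of weight 1. These bonds make up the four arcs of
\[
  W = \{z \in B: \|z\|_{\infty} = L,\ \min(|z_{1}|,|z_{2}|) \geq \ell\}.
\]
Call the arcs $W_{1},\dots,W_{4}$, with $a \in W_{1}$ and $b \in W_{2}$. Let
$\tilde{B}$ and $\tilde{T}$ be the graphs $B$ and $T$ with the weights of the bonds
in these arcs raised to 1.

\begin{lemma} \label{L:wired}
  Let $1 \leq k < N$ and $\rho = |W|^{2}e^{-2\ell\tau}$. Then
  $G_{\tilde{B}}(a,b) \leq \rho$ and
  \[
    G_{\tilde{B}}(a,b) - G_{\tilde{T}}(a,b)
    \leq 2\rho^{2} + CN^{3}e^{-(L+\ell)\tau}.
  \]
\end{lemma}

\begin{proof}
Let $\Gamma$ be a subgraph of $\tilde{B}$, and let $S$ contain both ends of every
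bond of weight 1 in $\Gamma$. The graphs $\Gamma_{u}$, $u \in S$, of Lemma
\ref{L:first} have no such bonds, so
\begin{equation} \label{E:unwire}
  G_{\Gamma}(z,w) \leq \sum_{u \in S} G(z,u)
  \quad \text{for all } z \text{ and all } w \in S.
\end{equation}
Suppose $w \in W_{i}$ and $w' \in W \setminus W_{i}$. Apply Lemma \ref{L:first} with
$S = W \setminus W_{i}$, and then (\ref{E:unwire}) with $S = W_{i}$ in each of the
resulting graphs $\tilde{B}_{v}$. Distinct arcs are at distance $2\ell$ or more in
the norm $\|\cdot\|_{\infty}$, so
\begin{equation} \label{E:rho}
  G_{\tilde{B}}(w,w') \leq \sum_{v \in W \setminus W_{i}} G_{\tilde{B}_{v}}(v,w)
  \leq \sum_{v \in W \setminus W_{i}} \sum_{u \in W_{i}} G(v,u) \leq \rho.
\end{equation}
This includes the first assertion.

Contracting each arc $W_{i}$ to a vertex $w_{i}$ changes no correlations. We now
delete vertices from the contracted graph one at a time. If $\Gamma$ is the current
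graph, Lemma \ref{L:first} with $S = \{z,w_{1}\}$ shows that deleting $z$ lowers the
correlation of $w_{1}$ and $w_{2}$ by at most
\begin{equation} \label{E:cost}
  G_{\Gamma - w_{1}}(w_{2},z)\, G_{\Gamma}(z,w_{1}).
\end{equation}
First delete $w_{3}$ and $w_{4}$. By (\ref{E:rho}), each costs at most $\rho^{2}$.
Then delete the $4N$ diagonal sites $(\pm s,\pm s)$ with $0 < s < L$. For
$z = (-s,\pm s)$, apply (\ref{E:unwire}) to the uncontracted graphs, with
$S = W_{2}$ for the first factor of (\ref{E:cost}) and $S = W_{1} \cup W_{2}$ for
the second. The cost is at most
\[
  \sum_{v \in W_{2}} G(z,v) \sum_{u \in W_{1} \cup W_{2}} G(z,u)
  \leq |W|^{2} e^{-(\ell+s)\tau} e^{-(L-s)\tau}
  \leq CN^{2}e^{-(L+\ell)\tau}.
\]
For $z = (s,\pm s)$, exchange the roles of $w_{1}$ and $w_{2}$.

In the graph that remains, the top triangle is detached, the left one is attached
only at $w_{1}$, and the right one only at $w_{2}$. None of them affects the
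correlation of $w_{1}$ and $w_{2}$, which is therefore $G_{\tilde{T}}(a,b)$.
\end{proof}

We can now prove (i). Let $k' = \max(k,\lceil N/3 \rceil)$, so that
$N - k' \geq (N-k)/2$. For the rest of this section the preceding notation and
lemmas are used with $k'$ in place of $k$, as is permitted after doubling $K$. We
apply Lemma \ref{L:test} with
\[
  \eta = \eta^{k,0}, \qquad \xi = -\eta^{k',0}.
\]
Both vanish next to $X$, and $\xi \leq 0 \leq \eta \leq -\xi$.

Consider $\delta$ first. The four $\theta_{i}$ are equal by symmetry. Since $M$ is
decreasing, replacing $\eta$ by $-\xi$ can only lower them, and after this
replacement (\ref{E:theta}) applies. Hence
$\theta_{i} \geq G_{\tilde{T}}(a,b)/G_{\tilde{B}}(a,b)$. Because $k' \geq N/3$ we
have $4\ell \geq L + \ell$, so $\rho^{2} \leq CN^{4}e^{-(L+\ell)\tau}$. Lemmas
\ref{L:triangle} and \ref{L:wired} now give
\begin{equation} \label{E:deltafree}
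  \delta \leq 4\, \frac{G_{\tilde{B}}(a,b) - G_{\tilde{T}}(a,b)}{G_{T}(a,b)}
  \leq CN^{8}e^{-(N-k')\tau}.
\end{equation}

Next we bound $\theta$. The indicator that $\sigma_{X}$ is constant equals
$\prod_{x \in X} (1 + \sigma_{0}\sigma_{x})/2$, a positive combination of products
of spins. By Griffiths' inequalities its expectation under the nonnegative boundary
condition $-\xi$ is at least its expectation under the free measure $\mu^{0}$.
Together with monotonicity and spin-flip symmetry, this gives
\[
  2\mu^{\eta}(M) \leq 2\mu^{0}(M) \leq \mu^{-\xi}(\sigma_{X} \text{ is constant})
  = \mu^{\xi}(M) + \mu^{-\xi}(M).
\]
Also $Z_{\Lambda,-\xi} = Z_{\Lambda,\xi}$, so (\ref{E:duality}), applied in each of
the four triangles, shows that
\[
  \frac{\mu^{-\xi}(M)}{\mu^{\xi}(M)} = G_{V_{1}^{*}}(a,b)^{4}
  \leq G_{\tilde{B}}(a,b)^{4} \leq \rho^{4}.
\]
Thus $\theta \leq (1 + \rho^{4})/2$, where $\rho \leq CN^{2}e^{-2N\tau/3}$.

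For large $K$ and $N$ we conclude that $1 - \theta - \delta \geq 1/4$. By
(\ref{E:test}) and (\ref{E:deltafree}),
\[
  \Delta(\Lambda_{N},\eta^{k,0},\beta) \leq Cc_{0}N^{9}e^{-(N-k)\tau/2}
  \leq Cc_{0}\,e^{-(N-k)\tau/4},
\]
provided $K \geq 36/\tau$. This proves (i). \qed

\section{Proof of Theorem \ref{T:main}$(ii)$} \label{S:minus}

Let $\eta = \eta^{k,-1}$ and $m = N - k$, and return to $\ell = k + \frac12$. We
compare $\eta$ with the all-minus boundary condition on the diagonals, and with the
all-plus one on the axes. Both comparisons have small $\delta$, and at least one
has $\theta$ bounded away from 1.

For the first, take $X$ as in Section \ref{S:free} and $\xi \equiv -1$. By
(\ref{E:theta}) and symmetry, $\theta_{i} \geq G_{T}(a,b)/G_{\HH}(a,b)$. Lemma
\ref{L:triangle} therefore gives
\begin{equation} \label{E:deltaminus}
  \delta \leq CN^{5}e^{-m\tau}.
\end{equation}

For the second, use Lemma \ref{L:test} and (\ref{E:theta}) with all signs reversed,
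taking $\xi \equiv 1$ and the separating set
$\hat{X} = \{x \in \Lambda: x_{1}x_{2} = 0\}$. Denote the resulting quantities by
$\hat{\theta}$, $\hat{\theta}_{i}$ and $\hat{\delta}$. The sides facing the lower
left minus corner form a path from $a = (-\ell,-L)$ to $a' = (-L,-\ell)$, so
\[
  \hat{\theta}_{i} = \frac{G_{Q}(a,a')}{G_{B}(a,a')}, \qquad
  \text{where } Q = \{z \in B: z_{1} < 0,\ z_{2} < 0\}.
\]
Every $z \in B \cap \partial Q$ has a coordinate equal to $\frac12$, and hence
\[
  \|z - a\|_{1} + \|z - a'\|_{1} \geq (k+1) + (N+1) + m > 2m + 2k.
\]
By (\ref{E:cut}) and (\ref{E:upper}),
\begin{equation} \label{E:quadrant}
  G_{B}(a,a') - G_{Q}(a,a') \leq CNe^{-(2m+2k)\tau_{1}}.
\end{equation}

To bound $G_{B}(a,a')$ from below, we move the endpoints a logarithmic distance
into the box, as is done in \cite{Al}. Let $r = \lceil 2\tau_{1}^{-1}\log N \rceil$,
which is at most $k$ when $K$ is large, and put $u = a + (r,r)$ and
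$u' = a' + (r,r)$. All coordinates of $u$ and $u'$ lie in $[-L+r,0]$, whereas every
$z \in \partial B$ has a coordinate $\pm(L+1)$. Hence
$\|z - u\|_{1} + \|z - u'\|_{1} \geq 2m + 2r$ for such $z$. From (\ref{E:cut}),
(\ref{E:upper}) and Lemma \ref{L:lower}, since $e^{-2r\tau_{1}} \leq N^{-4}$,
\[
  G_{B}(u,u') \geq G((m,m)) - CNe^{-(2m+2r)\tau_{1}}
  \geq \frac{e^{-2m\tau_{1}}}{CN^{2}}.
\]
Join $a$ to $u$, and $u'$ to $a'$, by paths of $2r$ bonds in $B$. Neighboring sites
have correlation at least $e^{-2\beta}$, so (\ref{E:griffiths}) gives
$G_{B}(a,a') \geq e^{-8\beta r}G_{B}(u,u') \geq N^{-C}e^{-2m\tau_{1}}$. With
(\ref{E:quadrant}) this yields
\begin{equation} \label{E:deltaplus}
  \hat{\delta} \leq N^{C}e^{-2k\tau_{1}}.
\end{equation}

As in \cite{AY}, the spin at the origin decides which sign to use. The origin lies
in both $X$ and $\hat{X}$, so the last assertion of Lemma \ref{L:test} gives
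\[
  1 = \mu^{\eta}(\sigma_{0} = -1) + \mu^{\eta}(\sigma_{0} = 1)
  \geq \theta\mu^{-}(\sigma_{0} = -1) + \hat{\theta}\mu^{+}(\sigma_{0} = 1)
  \geq q(\theta + \hat{\theta}).
\]
Thus one of $\theta, \hat{\theta}$ is at most $1/(2q) < 1$. For large $K$, both
$\delta$ and $\hat{\delta}$ are less than half of $1 - 1/(2q)$. Applying
(\ref{E:test}) to the comparison with the smaller of $\theta, \hat{\theta}$, and
using (\ref{E:deltaminus}) and (\ref{E:deltaplus}), we obtain
\[
  \Delta(\Lambda_{N},\eta^{k,-1},\beta) \leq Cc_{0}N\max(\delta,\hat{\delta})
  \leq c_{0}N^{C}e^{-2\lambda\min(k,N-k)},
\]
where $2\lambda = \min(\tau,2\tau_{1})$. If $K \geq C/\lambda$, then
$N^{C} \leq e^{\lambda\min(k,N-k)}$, and (ii) follows. \qed

\end{document}
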